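# Zero-Knowledge Certification of Networks without Random Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every graph property in NP has a distributed non-interactive proof that is perfect zero knowledge against any single node, with polynomial-size certificates and $O(\log n)$-bit messages. The result is unconditional, and it becomes false for two colluding nodes. We also determine how much collusion natural properties tolerate. For $c\ge3$, $c$-colourability can be certified against $c$ colluding nodes but not against $c+1$, and triangle-freeness can be certified against any number. This answers two questions of Grilo, Paz and Perry (2025), whose universal protocol needs a random oracle and whose unconditional protocols protect against a single node.

## 1 Introduction

A proof labeling scheme [KKP10] convinces a network that its own topology has some property. A prover hands each node a certificate, neighbours exchange one message, and if the property fails then some node rejects. Certificates tend to reveal a great deal. The standard scheme for an arbitrary property gives every node the entire graph.

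Bick, Kol and Oshman [BKO22] introduced distributed zero-knowledge proofs, in which a node learns nothing beyond the truth of the claim. Grilo, Paz and Perry [GPP25] studied the non-interactive version (dNIZK), with one message from the prover and one round between neighbours. They obtain two kinds of protocols:

- **(a)** unconditional protocols for colourability and triangle-freeness, which are zero knowledge against one node;
- **(b)** a protocol for all of NP in the random oracle model, with polynomial-size certificates and $O(\log n)$-bit messages, which tolerates any coalition.

They leave a question about each [GPP25, §1.4]. Does a universal protocol exist unconditionally in the plain model, or is it impossible, as it is for a single verifier [GO94]? Can colourability and triangle-freeness be certified against coalitions? As they observe, the second question calls for certifying a colouring without telling the nodes their colours.

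Our first result removes the random oracle, keeps the sizes in (b), and shows that exactly one curious node can be tolerated.

**Theorem 1.** *Every graph property in NP has a dNIZK against one node, with polynomial-size certificates and $O(\log n)$-bit messages. The property of having an even number of edges has no dNIZK against two colluding nodes.*

*More generally, suppose the network is promised to be $\kappa$-connected with at least $2\kappa$ nodes. Then every property in NP has a dNIZK against $2\kappa-1$ colluders, with certificates of size $n^{O(\kappa)}$ and messages of size $O(\kappa\log n)$. Having an even number of edges has none against $2\kappa$ colluders.*

Our second result answers the question on coalitions, with no promise on the network.

**Theorem 2.** *For every $c\ge3$, $c$-colourability has a dNIZK against $c$ colluders, with certificates of size $n^{O(c)}$ and messages of size $O(c\log n)$. It has none against $c+1$ colluders. Triangle-freeness has a dNIZK against all coalitions, with polynomial-size certificates and $O(\log n)$-bit messages.*

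All our protocols have perfect completeness, perfect zero knowledge and soundness error at most $1/n$. The impossibility results above allow constant statistical errors and certificates and messages of any size.

These thresholds have a common source. A *split* of a graph is a partition $(A,M,B)$ of its nodes in which $A$ and $B$ are nonempty and at distance at least 3. Its *order* is $|M|$.

**Theorem 3.** *Let $\mathcal F$ be a family of 2-connected graphs, none a subgraph of another. The property of having no subgraph in $\mathcal F$ has a dNIZK against $k$ colluders if and only if no member of $\mathcal F$ has a split of order at most $k$ with an edge inside $A$ and an edge inside $B$. If $\mathcal F$ is finite, the protocol has polynomial size.*

For example, bipartiteness and planarity tolerate exactly three colluders. Excluding the cycle $C_\ell$ tolerates every coalition when $\ell\le7$, and exactly three colluders when $\ell\ge8$.

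Finally, suppose the network is public and only a witness must be hidden. Let $G^2$ be the graph joining nodes at distance at most 2 in $G$.

**Theorem 4.** *Fix a network $G$ whose nodes share an input $x$. If $k\le\mathrm{tw}(G^2)$, every language in NP has an efficient dNIZK on $G$ against $k$ colluders. If $k>\mathrm{tw}(G^2)$, every language with an efficient statistical dNIZK on $G$ against $k$ colluders is in SZK.*

### 1.1 Techniques

**Gluing.** Suppose that $(A,M,B)$ is a split and that $M$ is a coalition. The distribution of the certificates on $M$ cannot depend on what happens inside $A$ or $B$. A cheating prover can therefore take honest certificates for two different networks and join them along $M$. No node notices, since no closed neighbourhood meets both $A$ and $B$.

**One card for each coalition.** Our protocols turn the absence of small splits into soundness. The prover shares the graph and the witness among *cards*, one for each possible coalition $M$, and gives card $M$ to every node outside $M$. Each coalition thus misses a card. We design the cards so that missing one hides everything, yet their validity can be checked two cards at a time.

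This weak requirement suits sparse networks. It is enough that the holders of each card are connected in $G^2$, and that any two cards have holders within distance 2. Such a family of sets is a *bramble*. Certificates do not depend on where the bramble lies, so it need not be found or revealed. For colourability, we use a bramble inside a minimal non-colourable subgraph.

**Short messages.** Each card is a list of polynomials, and one evaluation of the missing card is still simulatable. A node compresses its evaluations into $O(k)$ field elements. A common neighbour can then compare any two nodes, even though they hold different cards and do not know of each other.

### 1.2 Open problems

Our certificates have size $n^{O(k)}$, and our lower bounds do not address size.

**Open Problem 1.** Can the thresholds of Theorems 1 and 2 be reached with certificates of size polynomial in both $n$ and $k$?

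Gluing uses the fact that consistent marginals on a tree extend to a joint distribution. This fails for quantum states.

**Open Problem 2.** Do quantum certificates tolerate larger coalitions?

### 1.3 Related work

The protocols of [BKO22], which include a compiler from proof labeling schemes, interact with the prover. So do the sumcheck-based protocols of Jauregui and Miyamoto [JM26]. Boneh et al. [BBCGI19] study zero knowledge for data shared among verifiers who can all communicate. Our triangle-freeness protocol is essentially their two-verifier proof, run on every edge. Connectivity thresholds for privacy are familiar from message transmission [DDWY93].

Our cards combine replicated secret sharing [ISN87, Mau06], pairwise checks on the views of virtual parties [IKOS07], and the encoding of a circuit as a product of polynomials [GGPR13, BBCGI19]. The weights in our messages come from the conversion of replicated shares to Shamir shares [CDI05]. We also use the principle that anything computed locally from a zero-knowledge proof remains simulatable, which Gur, O'Connor and Spooner [GOS24] formulate for PCPs. The lower bounds combine cut-and-paste arguments from local certification [GS16] with Vorob'ev's gluing of marginals [Vor62].

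## 2 Preliminaries

**Networks.** A network is a connected simple graph $G$ on $n\ge2$ nodes with $V(G)\subseteq[N]$, where $N=n^{O(1)}$. We write $\Gamma(v)$ for the neighbours of $v$ and $\Gamma[v]=\Gamma(v)\cup\{v\}$. Each node knows $n$, $N$ and its *local input* $(v,\Gamma(v))$. Two sets of nodes *touch* in a graph if they intersect or are joined by an edge.

**Protocols.** We use the model of [GPP25]. The prover sends a certificate to each node. The nodes then receive a shared random string, unknown to the prover. Each node sends one message to each neighbour, all simultaneously, and then accepts or rejects. The network accepts if every node does.

The *view* of a coalition $C$ consists of the shared string, the certificates of $C$, and the messages received by $C$. A coalition cannot change its view by deviating from the protocol.

**Definition 2.1.** A protocol is a *dNIZK against $k$ colluders* for a property $\mathcal P$ if the following hold.

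1. **Completeness.** If $G\in\mathcal P$, the honest certificates are always accepted.
2. **Soundness.** If $G\notin\mathcal P$, any certificates are accepted with probability at most $1/N$.
3. **Zero knowledge.** There is a simulator that, for every $G\in\mathcal P$ and every coalition $C$ with $|C|\le k$, samples the view of $C$ exactly, given only $n$, $N$ and the local inputs of $C$.

A *weak* dNIZK may have completeness error $1/10$, soundness error $1/2$ and statistical simulation error $1/10$. It may also use private coins and unbounded computation. The impossibility results in Theorems 1–3 rule out weak dNIZKs, for every large $n$.

**Constraint systems.** A system $\Phi$ over a prime field $\mathbb F$ has variables $z_0=1,z_1,\dots,z_\ell$ and constraints
$$a_j(z)\,b_j(z)=c_j(z)\qquad(j\in[J]),$$
where $a_j,b_j,c_j$ are linear forms. We always include the constraints $z_i\cdot z_i=z_i$. A Boolean circuit yields a system of linear size whose solutions are the wire values of its accepting computations. We take $8NJ\le|\mathbb F|\le16NJ$, and regard $[N]$ and $[J]$ as subsets of $\mathbb F$.

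**Treewidth.** Every clique of a graph lies in some bag of any tree decomposition. We also use the following duality.

**Theorem 2.2 ([ST93]).** *A graph $H$ has treewidth at least $k$ if and only if one can assign to each set $M$ of at most $k$ nodes a component of $H-M$, so that any two assigned components touch.*

## 3 Proofs that can be checked in pairs

In this section we share a solution of a constraint system among cards. The network plays no role yet.

An *instance* is a triple $(W,\mathcal A,\Phi)$. Here $W\subseteq[N]$, and $\mathcal A$ is a family of subsets of $W$ of size at most $k$, with $\emptyset\in\mathcal A$. Some variables of $\Phi$ are *inputs*. An input $z_i$ has a nonempty set $O_i\subseteq W$ of *owners*, and a *true value* that every owner present in the network can read from its local input. For the other variables, $O_i=\emptyset$. Put
$$\mathcal A_i=\{M\in\mathcal A: M\cap O_i=\emptyset\}.$$

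For $M\in\mathcal A$, *card $M$* consists of a vector $y_M\in\mathbb F^{\ell+1}$, polynomials $f_M,g_M$ of degree at most $J$, and polynomials $P_{MM'}$ of degree at most $2J$, one for each $M'\in\mathcal A$. We impose a condition on single cards and a condition on pairs.

**(C1)** The coordinate $y_{M,0}$ is 1 if $M=\emptyset$ and 0 otherwise. We have $y_{M,i}=0$ whenever $M\notin\mathcal A_i$, and $P_{MM}=f_Mg_M$. For all $j\in[J]$,
$$f_M(j)=a_j(y_M),\qquad g_M(j)=b_j(y_M),\qquad \sum_{M'\in\mathcal A}P_{MM'}(j)=c_j(y_M).$$

**(C2)** $P_{MM'}+P_{M'M}=f_Mg_{M'}+f_{M'}g_M$.

Under (C1), $f_M$ determines $y_M$, because each variable occurs as some $a_j$. The *digest* of a card at $\alpha\in\mathbb F$ is the list of values of its polynomials at $\alpha$.

**Lemma 3.1.**

1. *If all cards satisfy (C1) and all pairs satisfy (C2), then $z=\sum_My_M$ solves $\Phi$.*
2. *Given a solution $z$, one can sample such cards, with $\sum_M y_M=z$, so that the following holds for every $K\in\mathcal A$ and $\alpha\notin[J]$. The cards other than $K$, jointly with the digest of $K$ at $\alpha$, can be sampled exactly given only the inputs that have an owner in $K$.*

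*Both samplers run in time polynomial in $|\mathcal A|$, $J$ and $\log N$.*

*Proof.* Sum (C2) over unordered pairs of distinct cards and add the diagonal terms. This gives
$$\sum_{M,M'}P_{MM'}=\Big(\sum_Mf_M\Big)\Big(\sum_Mg_M\Big).\tag{1}$$
Evaluating at $j$ and applying (C1) gives $c_j(z)=a_j(z)b_j(z)$, which proves the first part.

**Sampling.** For each $i\ge1$, choose $(y_{M,i})_{M\in\mathcal A_i}$ uniformly subject to having sum $z_i$. The remaining coordinates are fixed by (C1). Choose each $f_M$ and $g_M$ uniformly subject to its values on $[J]$. Finally, choose the polynomials $P_{MM'}$ uniformly among all solutions of (C1) and (C2).

For any $K\in\mathcal A$, this last step can be carried out as follows.

1. For each unordered pair of distinct $M,M'\neq K$, choose $P_{MM'}$ uniformly and define $P_{M'M}$ by (C2).
2. For each $M\ne K$, choose $P_{MK}$ uniformly subject to the values on $[J]$ that (C1) prescribes for card $M$.
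3. For each $M\neq K$, define $P_{KM}$ by (C2).

Condition (C1) for card $K$ then follows from (1), from (C1) for the other cards, and from the fact that $z$ solves $\Phi$. Every solution arises from exactly one sequence of choices, and each step has a fixed number of options. So the procedure samples a uniform solution, whichever $K$ is used.

**Simulation.** If $K\in\mathcal A_i$, the shares $y_{M,i}$ for $M\in\mathcal A_i\setminus\{K\}$ are independent and uniform. If $K\notin\mathcal A_i$, then $K$ contains an owner of $z_i$, so we are given $z_i$ and can share it honestly. We can therefore sample $y_M,f_M,g_M$ for all $M\ne K$. Steps 1 and 2 use only these data, and they complete every card other than $K$.

Each of $f_K,g_K$ contains an independent uniform multiple of $\prod_{j\in[J]}(X-j)$, which does not vanish at $\alpha$. Hence $f_K(\alpha)$ and $g_K(\alpha)$ are uniform, independent of each other, and independent of the other cards. The rest of the digest is determined by $P_{KK}=f_Kg_K$ and by (C2) evaluated at $\alpha$. ∎

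## 4 Checking the cards in one round

We now distribute the cards over a network. For $M\in\mathcal A$, let
$$\omega_M(Y)=\prod_{x\in M}(Y-x).$$
This polynomial has degree at most $k$, and it is nonzero at a node exactly when that node lies outside $M$.

> **Construction 4.1.** A protocol for an instance $(W,\mathcal A,\Phi)$. Only nodes in $W$ take part.
>
> **Proof.** Take a solution of $\Phi$ whose inputs have their true values, and sample cards by Lemma 3.1. Give node $v$ every card $M$ with $v\notin M$.
>
> **Shared string.** A uniform $\alpha\in\mathbb F\setminus[J]$. For each $M\in\mathcal A$, uniform $\rho_M,\tau_M\in\mathbb F$ and a uniform vector $\theta_M$ of the same length as a digest.
>
> **Verifier at node $v$.**
>
> 1. Check the degree bounds and (C1) on each card held. For each input $z_i$ owned by $v$, check that $\sum_{M\in\mathcal A_i}y_{M,i}$ is its true value.
> 2. Let $d_M$ be the digest of card $M$ at $\alpha$. Summing over the cards $M$ held and over all $M'\in\mathcal A$, compute
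> $$E_v(Y)=\sum_M\omega_M(v)\,\omega_M(Y)\,\langle\theta_M,d_M\rangle,$$
> $$\hat f_v^{\rho}=\sum_M\rho_M\,\omega_M(v)f_M(\alpha),\qquad \hat g_v^{\rho}=\sum_M\rho_M\,\omega_M(v)g_M(\alpha),$$
> $$R_v^{\rho,\tau}(Y)=\sum_{M,M'}\rho_M\tau_{M'}\,\omega_M(v)\,\omega_{M'}(Y)\,P_{MM'}(\alpha).$$
> Compute also $\hat f_v^\tau$, $\hat g_v^\tau$ and $R_v^{\tau,\rho}$, by exchanging $\rho$ and $\tau$. Send all of these to every neighbour in $W$.
> 3. For all $u,w\in\Gamma[v]\cap W$, possibly equal, check that
> $$E_u(w)=E_w(u)\qquad\text{and}\qquad R_u^{\rho,\tau}(w)+R_w^{\tau,\rho}(u)=\hat f_u^\rho\,\hat g_w^\tau+\hat f_w^\tau\,\hat g_u^\rho.$$

An owner of $z_i$ holds every card in $\mathcal A_i$, so Step 1 is well defined. Each message consists of $3k+7$ field elements.

Let $G[W]$ be the subgraph induced on $V(G)\cap W$. A *bramble* for the instance is a family of nonempty sets $\beta_M\subseteq V(G[W])\setminus M$, for $M\in\mathcal A$, that are connected and pairwise touching in $G[W]^2$.

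**Lemma 4.2.** *Construction 4.1 has the following properties.*

1. *Honest certificates are always accepted.*
2. *Suppose that a bramble exists and that some certificates are accepted with probability greater than $1/N$. Then $\Phi$ has a solution $z$ with the following property: if an owner of $z_i$ lies in $\beta_M$ for every $M\in\mathcal A_i$, then $z_i$ has its true value.*
3. *The view of any coalition $C$ with $C\cap W\in\mathcal A$ can be simulated exactly from the local inputs of $C$.*

*Proof.* We use a superscript for the node that holds a copy of a card. The differences between the two sides of the tests in Step 3 are
$$\sum_{M\not\ni u,w}\omega_M(u)\,\omega_M(w)\,\langle\theta_M,\,d_M^u-d_M^w\rangle\tag{2}$$
and
$$\sum_{M\not\ni u}\ \sum_{M'\not\ni w}\rho_M\tau_{M'}\,\omega_M(u)\,\omega_{M'}(w)\,\big(P^u_{MM'}+P^w_{M'M}-f^u_Mg^w_{M'}-f^w_{M'}g^u_M\big)(\alpha).\tag{3}$$

**Completeness.** For honest cards, Step 1 passes and both (2) and (3) vanish.

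**Soundness.** Step 1 is deterministic, so it passes at every node. Let $u,w$ be equal or adjacent in $G[W]^2$. Some node tests this pair in Step 3. We claim that $u$ and $w$ hold identical copies of their common cards, and that every card of $u$ satisfies (C2) with every card of $w$.

Otherwise, some polynomial identity of degree at most $2J$ fails. It also fails at $\alpha$, except with probability $2J/(|\mathbb F|-J)$. In that case either (2) is a nonzero linear form in $\theta$, or (3) is a nonzero bilinear form in $(\rho,\tau)$. Such a form vanishes with probability at most $2/|\mathbb F|$. The acceptance probability would then be at most
$$\frac{2J}{|\mathbb F|-J}+\frac2{|\mathbb F|}\le\frac{2}{7N}+\frac1{4N}<\frac1N,$$
a contradiction.

Since $\beta_M$ is connected, all its nodes hold the same copy of card $M$. Since the sets touch, these copies satisfy (C2) pairwise. By Lemma 3.1, their vectors sum to a solution $z$. An owner that lies in $\beta_M$ for every $M\in\mathcal A_i$ has used exactly these copies in Step 1, so $z_i$ has its true value.

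**Zero knowledge.** Put $K=C\cap W$. No member of $C$ holds card $K$. The simulator draws the shared string. It then uses Lemma 3.1 to sample the other cards and the digest of $K$ at $\alpha$, which requires only inputs owned by members of $C$. Every message is a function of the sender's identifier, the shared string and the digests. The coalition knows the identifiers of its neighbours, so the simulator can compute all the messages it receives. ∎

## 5 Gluing certificates

This section contains the tool behind all our lower bounds. Fix a protocol, a network $G$, and a tree decomposition of $G^2$ with bags $B_1,\dots,B_r$. Each $\Gamma[v]$ is a clique of $G^2$, so we can assign each node $v$ to a bag that contains $\Gamma[v]$. The verdict of $v$ depends on no certificate outside that bag.

**Lemma 5.1.** *For each $i$, let $\mu_i$ be a distribution on certificates for $B_i$. Let $\eta_i$ be the probability, under $\mu_i$ and fresh coins, that some node assigned to $B_i$ rejects. For each edge $ij$ of the tree, let $\delta_{ij}$ be the statistical distance between the marginals of $\mu_i$ and $\mu_j$ on $B_i\cap B_j$. Then some certificates for $G$ are accepted with probability at least $1-\sum_i\eta_i-\sum_{ij}\delta_{ij}$.*

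*Proof.* Root the tree and sample the root bag from its distribution. Given the sample at a bag $i$, sample each child $j$ in two stages. First draw its values on $B_i\cap B_j$, using an optimal coupling of the two marginals. Then draw its remaining values from the conditional distribution under $\mu_j$.

Each bag has exactly its prescribed distribution. With probability at least $1-\sum\delta_{ij}$, all adjacent bags agree. The bags containing a given node form a subtree, so in this event the samples define one certificate per node. A union bound over the rejection events, followed by averaging, proves the lemma. ∎

**Corollary 5.2.** *Let $G\notin\mathcal P$ have a split $(A,M,B)$ of order at most $k$. Suppose that $G_A,G_B\in\mathcal P$ are networks on the same nodes, where $G_A$ has the same local inputs as $G$ on $A\cup M$, and $G_B$ has the same local inputs as $G$ on $B\cup M$. Then $\mathcal P$ has no weak dNIZK against $k$ colluders.*

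*Proof.* The bags $A\cup M$ and $B\cup M$ form a tree decomposition of $G^2$. On the first bag use the honest certificates for $G_A$, and on the second use those for $G_B$.

A node assigned to the first bag behaves identically in $G$ and $G_A$, so $\eta_1\le1/10$. Likewise $\eta_2\le1/10$. The coalition $M$ has the same local inputs in $G_A$ and $G_B$, so both marginals on $M$ are within $1/10$ of the same simulated distribution. Hence $\delta_{12}\le2/10$. By Lemma 5.1, some certificates make $G$ accept with probability at least $6/10$, contradicting soundness. ∎

## 6 Thresholds for graph properties

In this section we prove Theorems 1–3. We begin with three facts about splits.

**Lemma 6.1.**

1. *Suppose $H$ has more than $k$ nodes and no split of order at most $k$. Then the sets $V(H)\setminus M$, for $|M|\le k$, are nonempty, connected and pairwise touching in $H^2$.*
2. *Every split of a $\kappa$-connected graph has order at least $2\kappa$.*
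3. *Suppose $H$ is not $c$-colourable but all its proper subgraphs are. Then $H$ has more than $c$ nodes and no split of order at most $c$.*

*Proof.* (1) If $H^2-M$ were disconnected, then $M\cap V(H)$ would be the middle part of a split. If $V(H)\setminus M$ and $V(H)\setminus M'$ did not touch, they would be the two sides of a split with middle part $M\cap M'\cap V(H)$.

(2) The outside neighbours of $A$ and the outside neighbours of $B$ are disjoint subsets of $M$. Each of them separates $A$ from $B$, so each has at least $\kappa$ nodes.

(3) The bound on the number of nodes is clear. Suppose $(A,M,B)$ is a split with $|M|\le c$. Let $X$ consist of $A$ and its neighbours, and let $Y=V(H)\setminus X$. Both sets induce proper subgraphs, so both can be $c$-coloured. Every edge between $X$ and $Y$ has both ends in $M$. Since $|X\cap M|+|Y\cap M|\le c$, we can permute the colours on $Y$ so that $X\cap M$ and $Y\cap M$ use disjoint sets of colours. This colours $H$, a contradiction. ∎

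### 6.1 The universal protocol

Let $\mathcal P\in\mathrm{NP}$. Take $W=[N]$, and let $\mathcal A$ consist of all sets of size at most $k$. Each identifier $v$ owns an input vector $x_v\in\{0,1\}^N$. Its true value is the indicator of $\Gamma(v)$, or zero if $v$ is unused. (Node labels of polynomial length can be appended to $x_v$.)

The system $\Phi$ describes a circuit that takes these vectors and a witness. It checks that the nonzero vectors describe a connected graph $G'$, and that the witness proves $G'\in\mathcal P$.

We run Construction 4.1 on this instance. By Lemma 4.2, it is complete and zero knowledge against $k$ colluders on every network. Since $J=\mathrm{poly}(N)$ and $|\mathcal A|\le(N+1)^k$, certificates have size $n^{O(k)}$ and messages have size $O(k\log n)$. The nodes, the simulator, and the prover given a witness all run in time $n^{O(k)}$.

**Claim 6.2.** *Suppose that some certificates for $G$ are accepted with probability greater than $1/N$. Let $H$ be a subgraph of $G$ with more than $k$ nodes and no split of order at most $k$. Then some network $G'\in\mathcal P$ has the same local inputs as $G$ on $V(H)$.*

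*Proof.* By Lemma 6.1(1), the sets $\beta_M=V(H)\setminus M$ form a bramble. A node $v\in V(H)$ lies in $\beta_M$ whenever $v\notin M$. So the solution given by Lemma 4.2 has the true value of $x_v$ for every $v\in V(H)$. ∎

*Proof of Theorem 1.* Every network is 1-connected with at least two nodes, so it suffices to prove the general statement.

**The protocol.** Take $k=2\kappa-1$. By Lemma 6.1(2), Claim 6.2 applies with $H=G$. Then $G$ is a component of the connected graph $G'$, so $G=G'\in\mathcal P$. This proves soundness.

**The lower bound.** Join two cliques, each with at least $\kappa+2$ nodes, by a matching of $\kappa$ edges. Let $M$ be the $2\kappa$ endpoints of the matching, and let $A,B$ be the remaining nodes of the two cliques. Fix an edge $e$ inside $A$ and an edge $e'$ inside $B$.

Keeping or deleting each of $e,e'$ gives four networks. All four are $\kappa$-connected: after the removal of fewer than $\kappa$ nodes, each side is still connected and a matching edge survives. Let $G$ be one with an odd number of edges. Obtain $G_A$ by toggling $e'$ and $G_B$ by toggling $e$, and apply Corollary 5.2. Its proof uses only these three networks, so it holds under the promise. ∎

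### 6.2 Colourability and triangle-freeness

*Proof of Theorem 2.*

**The colouring protocol.** Run the universal protocol with $k=c$. Suppose $G$ is not $c$-colourable, and let $H$ be a minimal subgraph that is not $c$-colourable. If $G$ were accepted with probability greater than $1/N$, then Lemma 6.1(3) and Claim 6.2 would give a $c$-colourable graph $G'$ containing $H$. This is impossible.

**The colouring lower bound.** Start with a clique on a set $M$ of $c+1\ge4$ nodes, and choose disjoint edges $a_1a_2$ and $b_1b_2$. Replace $a_1a_2$ by the following gadget. Add a clique $Q$ of $c-1$ new nodes and one more new node $u$. Join both $a_1$ and $u$ to all of $Q$, and join $u$ to $a_2$. Replace $b_1b_2$ by a second copy of the gadget.

Let $A$ and $B$ be the new nodes of the two gadgets. To reach any desired $n$, attach a path to a node of $A$ and add it to $A$. Then $(A,M,B)$ is a split of the resulting network $G$.

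In any $c$-colouring, $u$ has the colour of $a_1$, so $a_1$ and $a_2$ have different colours. The same holds for $b_1$ and $b_2$. All nodes of $M$ would thus need distinct colours, so $G$ is not $c$-colourable.

Now delete an edge $uq$ with $q\in Q$. Colour $a_1$ and $a_2$ with colour 1, and give the rest of $M$ the colours $2,\dots,c$. Give $Q$ the colours $2,\dots,c$, and give $u$ the colour of $q$. The colouring extends to the second gadget, because $b_1$ and $b_2$ have different colours, and it extends to the path. So $G_B=G-uq$ is a $c$-colourable network. Define $G_A$ by the same deletion in the second gadget, and apply Corollary 5.2.

**Triangle-freeness.** For each edge $uv$, run an independent instance with $W=\{u,v\}$ and $\mathcal A=\{\emptyset,\{u\},\{v\}\}$. The shared string contains coins for every pair of identifiers. The inputs are the indicators of $\Gamma(u)$ and $\Gamma(v)$, owned by $u$ and $v$ respectively, and $\Phi$ checks that these sets are disjoint. Each edge carries the messages of one instance.

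The sets $\beta_M=W\setminus M$ form a bramble. So by Lemma 4.2, an edge that lies in a triangle causes rejection except with probability $1/N$. If a coalition contains at most one of $u,v$, Lemma 4.2 simulates its view of this instance. If it contains both, it knows all the inputs, and the simulator runs the honest prover. ∎

### 6.3 Forbidden subgraphs

*Proof of Theorem 3.*

**Necessity.** Suppose $H\in\mathcal F$ has a split of order at most $k$, with an edge $e$ inside $A$ and an edge $e'$ inside $B$. Obtain $G$ by attaching a path of any desired length to a node of $A$, and add the path to $A$.

Both $G-e$ and $G-e'$ are connected. Neither contains a member of $\mathcal F$, since a 2-connected subgraph of either is a proper subgraph of $H$. Apply Corollary 5.2 with $G_A=G-e'$ and $G_B=G-e$.

**Sufficiency.** Run an independent instance for every copy $H$, on identifiers from $[N]$, of a member of $\mathcal F$. Take
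$$W=V(H),\qquad \mathcal A=\{M\subseteq W:\ |M|\le k,\ H-M\text{ has an edge}\}.$$
For each edge $e$ of $H$ there is an input, owned by the endpoints of $e$, which indicates whether $e\in E(G)$. The system checks that these inputs are not all 1. Completeness is immediate, and the total size is polynomial when $\mathcal F$ is finite.

Let $C$ be a coalition with $|C|\le k$. If $C\cap W\in\mathcal A$, Lemma 4.2 simulates its view of this instance. Otherwise $C$ meets every edge of $H$, so it knows all the inputs and the simulator runs the honest prover.

For soundness, suppose $H\subseteq G$. By hypothesis, for each $M\in\mathcal A$ all edges of $H-M$ lie in a single component $\beta_M$ of $H^2-M$. We show that these components touch.

Fix $M,M'\in\mathcal A$. Let $M_0\subseteq M$ be the set of outside neighbours of $\beta_M$ in $H^2$, and let $e'$ be an edge of $H-M'$. If $e'$ meets $M_0$, then $\beta_{M'}$ touches $\beta_M$. Otherwise $e'$ is an edge of $H-M_0$. The set $\beta_M$ is a component of $H^2-M_0$ that contains an edge of $H$, so the hypothesis forces $e'\subseteq\beta_M$. Again the two sets touch.

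Thus we have a bramble. The endpoints of an edge $e$ lie in $\beta_M$ whenever $M\in\mathcal A$ avoids $e$. If the acceptance probability exceeded $1/N$, Lemma 4.2 would give a solution with all inputs equal to 1, and there is no such solution. ∎

The examples after Theorem 3 follow from Lemma 6.1(2). A split of a 2-connected graph has order at least 4, so one with an edge on each side needs at least 8 nodes. Cycles of length at least 8, and long subdivisions of $K_5$, have such splits of order 4.

## 7 Public networks and treewidth

In this section $G$ is fixed, and the nodes and the simulator receive a common input $x$. A protocol is *efficient* if the nodes and the simulator run in time polynomial in $|x|$. It is *statistical* if its completeness and simulation errors are negligible and its soundness error is at most $1/2$.

We use one further result. For constants $0<b<a^2<1$, the problem of deciding whether two distributions, given by sampling circuits, have statistical distance at least $a$ or at most $b$ is in SZK [SV03]. Moreover, SZK is closed under complement [Oka00].

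*Proof of Theorem 4.*

**The protocol.** Let $k\le\mathrm{tw}(G^2)$. Take $W=V(G)$, and let $\mathcal A$ consist of all sets of size at most $k$. Let $\Phi$ describe the NP verifier with $x$ fixed, so that there are no input variables. Theorem 2.2, applied to $G^2$, gives a bramble. Lemma 4.2 then gives completeness, soundness and zero knowledge.

**The lower bound.** Let $k>\mathrm{tw}(G^2)$, and suppose that $L$ has an efficient statistical protocol. Fix a tree decomposition of $G^2$ with $r$ bags, each of size at most $k$. On input $x$, let $\mu_i$ be the distribution of certificates that the simulator outputs for the coalition $B_i$. Define $\eta_i$ and $\delta_{ij}$ as in Lemma 5.1.

We define two efficiently samplable distributions $X$ and $Y$, each with independent coordinates.

- For each tree edge $ij$, $X$ contains a sample of $\mu_i$ restricted to $B_i\cap B_j$, and $Y$ contains a sample of $\mu_j$ restricted to the same set.
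- For each bag $i$, $X$ contains a bit indicating whether all nodes assigned to $B_i$ accept a fresh sample of $\mu_i$, and $Y$ contains the constant 1.

The distance between $X$ and $Y$ is at least the maximum, and at most the sum, of the $2r-1$ numbers $\eta_i,\delta_{ij}$.

If $x\in L$, all these numbers are negligible, by completeness and zero knowledge. If $x\notin L$, their sum is at least $1/2$, by Lemma 5.1 and soundness, so the distance is at least $1/(4r)$. Since $r$ is a constant, the complement of $L$ reduces to the problem above with $a=1/(4r)$ and $b=a^2/2$. Hence $L\in\mathrm{SZK}$. ∎

## References

- **[BBCGI19]** D. Boneh, E. Boyle, H. Corrigan-Gibbs, N. Gilboa, Y. Ishai. Zero-knowledge proofs on secret-shared data via fully linear PCPs. CRYPTO 2019.
- **[BKO22]** A. Bick, G. Kol, R. Oshman. Distributed zero-knowledge proofs over networks. SODA 2022.
- **[CDI05]** R. Cramer, I. Damgård, Y. Ishai. Share conversion, pseudorandom secret-sharing and applications to secure computation. TCC 2005.
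- **[DDWY93]** D. Dolev, C. Dwork, O. Waarts, M. Yung. Perfectly secure message transmission. J. ACM, 1993.
- **[GGPR13]** R. Gennaro, C. Gentry, B. Parno, M. Raykova. Quadratic span programs and succinct NIZKs without PCPs. EUROCRYPT 2013.
- **[GO94]** O. Goldreich, Y. Oren. Definitions and properties of zero-knowledge proof systems. J. Cryptology, 1994.
- **[GOS24]** T. Gur, J. O'Connor, N. Spooner. A zero-knowledge PCP theorem. arXiv, 2024.
- **[GPP25]** A. B. Grilo, A. Paz, M. Perry. Distributed non-interactive zero-knowledge proofs. arXiv:2502.07594, 2025.
- **[GS16]** M. Göös, J. Suomela. Locally checkable proofs in distributed computing. Theory of Computing, 2016.
- **[IKOS07]** Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Zero-knowledge from secure multiparty computation. STOC 2007.
- **[ISN87]** M. Ito, A. Saito, T. Nishizeki. Secret sharing scheme realizing general access structure. Globecom 1987.
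- **[JM26]** B. Jauregui, M. Miyamoto. Distributed statistical zero-knowledge proofs via sumcheck. arXiv:2605.14015, 2026.
- **[KKP10]** A. Korman, S. Kutten, D. Peleg. Proof labeling schemes. Distributed Computing, 2010.
- **[Mau06]** U. Maurer. Secure multi-party computation made simple. Discrete Applied Mathematics, 2006.
- **[Oka00]** T. Okamoto. On relationships between statistical zero-knowledge proofs. J. Comput. Syst. Sci., 2000.
- **[ST93]** P. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. J. Combin. Theory B, 1993.
- **[SV03]** A. Sahai, S. Vadhan. A complete problem for statistical zero knowledge. J. ACM, 2003.
- **[Vor62]** N. N. Vorob'ev. Consistent families of measures and their extensions. Theory Probab. Appl., 1962.
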